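\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\set}{\mathcal S\!\mathit{et}}
\newcommand{\ab}{\mathcal A\mathit{b}}
\newcommand{\Sp}{\mathcal S\!\mathit{p}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
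\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Generating an $(\infty,1)$-category under weighted limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether every object of an $(\infty,1)$-category can be rebuilt, as a canonical weighted limit, from a fixed set of test objects. For sets and for vector spaces, this is known to be possible exactly when the measurable cardinals form a set. We show that for spectra it requires large cardinals, and is ruled out by too many of them. It holds, for spectra, for every compactly generated stable quasi-category and for simply connected spaces, if there is a strongly compact cardinal and the measurable cardinals form a set. Conversely, if it holds in one compactly generated quasi-category whose mapping spaces are not all $1$-types, then the measurable cardinals form a set and every real has a sharp. In particular, the existence of a single cohomology theory whose cochains recover all spectra is independent of ZFC, relative to a strongly compact cardinal.
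\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An object $X$ of a category can be studied through its maps into a small subcategory $\cA$ of test objects. These maps form a weight $W_X=\Map(X,-)$ on $\cA$, and the limit of the inclusion of $\cA$ weighted by $W_X$ is the approximation to $X$ that the test objects see. We call it the \emph{canonical weighted limit}. Profinite completions of groups and of spaces are of this form. When the approximation is exact for every $X$, the subcategory $\cA$ is called \emph{codense}.

Weighted limits in an arbitrary quasi-category were set up by Rovelli \cite{Rov}, and the theory has since been extended to higher dimensions, e.g.~in \cite{MRR,AHM}. With the definitions in place, one can ask how much of an $(\infty,1)$-category its weighted limits generate. For weighted colimits the answer is built into the notion of presentability: every presentable quasi-category has a small dense subcategory. This paper treats the dual question for the quasi-categories of homotopy theory.

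\subsection*{Codensity in ordinary category theory}
Consider the set-theoretic statement
\begin{enumerate}
\item[(M)] the measurable cardinals form a set.
\end{enumerate}
Isbell \cite{I60} proved that the category of sets has a small codense subcategory if and only if (M) holds. The same is true for vector spaces, by work of Isbell \cite{I64} and Rosick\'y \cite{Ros}; see \cite{ABCPR} for a recent account. Thus codensity is available in these categories as soon as very large cardinals are absent, for instance in G\"odel's universe $L$.

\subsection*{Codensity in stable quasi-categories}
Gei\ss--P\"utzst\"uck--Ramzi \cite{GPR} recently proved that the opposite of a presentable quasi-category is presentable only for complete lattices. As they recall, Isbell's theorem makes $\set^{\op}$ very close to presentable all the same. One would like to know whether this remains true for the quasi-category $\Sp$ of spectra.

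The question has a concrete form. By Proposition~\ref{cochains}, $\Sp$ has a small codense subcategory if and only if there is one spectrum $A$ whose cochain functor $\map(-,A)$ is fully faithful as a functor to $\End(A)$-modules. In that case
$$X\simeq\map_{\End(A)}(\map(X,A),A)$$
for every spectrum $X$, with no finiteness, connectivity or completeness assumption.

The difficulty is that the canonical weighted limit is now a homotopy limit over an enormous diagram, and all of its derived limits have to be controlled. We do this with the help of an $\omega_1$-strongly compact cardinal (Definition~\ref{compactcardinal}); any strongly compact cardinal is one. The following is proved as Theorem~\ref{stable}.

\begin{thmA}
Assume that there is an $\omega_1$-strongly compact cardinal and that \emph{(M)} holds. Then every compactly generated stable quasi-category, and in particular $\Sp$, has a small codense subcategory.
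\end{thmA}

\subsection*{Codensity for spaces}
The quasi-category of all spaces never has a small codense subcategory, because of large acyclic simple groups (Remark~\ref{acyclic}). We show in Theorem~\ref{spaces} that this obstacle disappears together with the fundamental group.

\begin{thmB}
Under the same assumptions, there is a cardinal $\kappa$ such that every pointed simply connected space is the canonical weighted limit of the pointed simply connected spaces of cardinality at most $\kappa$.
\end{thmB}

\subsection*{Obstructions to codensity}
In view of Isbell's theorem, one might expect the large cardinal in Theorems A and B to be an artifact of the proof. We show in Theorem~\ref{necessary} that large cardinals cannot be avoided, in any compactly generated quasi-category with enough higher homotopy. Here $\square_\mu$ is Jensen's square principle.

\begin{thmC}
Let $Q$ be a compactly generated quasi-category whose mapping spaces are not all $1$-types. If $Q$ has a small codense subcategory, then \emph{(M)} holds, and for every sufficiently large strong limit cardinal $\mu$ of cofinality $\omega$, either $2^\mu>\mu^+$ or $\square_\mu$ fails. In particular, every real has a sharp.
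\end{thmC}

Together these results give the counterpart of Isbell's theorem in homotopy theory, which we deduce in Section~\ref{conclusion}.

\begin{thmD}
Let $Q$ be a non-zero compactly generated stable quasi-category, or the quasi-category of pointed simply connected spaces. Consider the statement that $Q$ has a small codense subcategory.
\begin{enumerate}[leftmargin=*]
\item If there is an $\omega_1$-strongly compact cardinal, it is equivalent to \emph{(M)}.
\item It is false if $V=L$, although \emph{(M)} then holds. It implies that all analytic games are determined.
\item It is independent of ZFC, provided that a strongly compact cardinal is consistent with ZFC.
\end{enumerate}
\end{thmD}

\subsection*{Methods and earlier work}
Derived limits have been known to depend on set theory since Marde\v si\'c--Prasolov \cite{MP}, and we use several techniques from that subject. Averaging a cocycle along a countably complete ultrafilter is a standard way to prove vanishing when the coefficients are small; compare \cite{BL}. Our coefficients are larger than every measurable cardinal, so averaging does not apply to them directly. We apply it to a resolution by the monad of countably complete ultrafilters, and use that cosimplicial sets are acyclic, a fact that appears for instance in \cite{Jar}.

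In the other direction, building a non-trivial cocycle from square and diamond goes back to Shelah's work on the Whitehead problem (see \cite{EM}), and is used for derived limits in \cite{BL,Cas}. The use of many independent copies of the coefficients in Proposition~\ref{loop} follows Mitchell \cite{Mit}. We adapt these arguments to homotopy limits over a poset of partitions.

\subsection*{Further work}
We determine the exact criterion only in the presence of an $\omega_1$-strongly compact cardinal. The exact consistency strength, which lies between sharps and such a cardinal, remains open. Theorem C also does not cover $(2,1)$-categories, or presentable quasi-categories that are not compactly generated.

\section{Canonical weighted limits}

In this section we set up canonical weighted limits in a quasi-category, and recall the description of the case of sets by partitions, to which everything else will be reduced. We work in ZFC. Quasi-categories are locally small, and ``small'' means essentially small. We write $\cS$ and $\cS_*$ for the quasi-categories of spaces and of pointed spaces, and $\map$ for mapping spectra.

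\subsection{Canonical weighted limits in a quasi-category}
Let $\cA$ be a small full subcategory of a quasi-category $Q$; we call $(Q,\cA)$ a \emph{test pair}. An object $X$ of $Q$ determines the weight
$$W_X:=\Map_Q(X,-)\colon\cA\to\cS,$$
which corresponds to the left fibration $\cA_{X/}\to\cA$. For a functor $G\colon Q\to E$ to a complete quasi-category, \cite[Theorem D]{Rov} identifies the weighted limit $\lim^{W_X}G|_{\cA}$ with the limit of $G$ over $\cA_{X/}$.

\begin{defn}
The functor $G$ \emph{converges at} $X$ if the comparison map $G(X)\to\lim^{W_X}G|_{\cA}$ is an equivalence. For $Q$ complete, $\cA$ is \emph{codense} if $\id_Q$ converges at every object.
\end{defn}

Since $\Map_Q(Y,\lim^{W_X}\id_Q|_{\cA})\simeq\Map(W_X,W_Y)$, codensity says that $X\mapsto W_X$ is a fully faithful functor $Q^{\op}\to\Fun(\cA,\cS)$.

An \emph{adjunction of test pairs} from $(Q,\cA)$ to $(Q',\cA')$ is an adjunction $L\colon Q\rightleftarrows Q'\colon R$ with $L\cA\subset\cA'$ and $R\cA'\subset\cA$.

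\begin{lem}\label{formal}
\begin{enumerate}[leftmargin=*]
\item The functors that converge at $X$ are closed under limits, and under postcomposition with limit-preserving functors. They also converge at every retract of $X$.
\item Let $(X\to X_d)_{d\in D}$ be a cone such that $\colim_dW_{X_d}\to W_X$ is an equivalence, and let $G$ converge at each $X_d$, as it does if $X_d\in\cA$. Then $G$ converges at $X$ if and only if $G(X)\to\lim_dG(X_d)$ is an equivalence.
\item For an adjunction of test pairs $(L,R)$, a functor $G$ on $Q'$ converges at $LX$ if and only if $GL$ converges at $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), limits commute with limits and a retract of an equivalence is an equivalence. For (2), the weighted limit takes colimits of weights to limits, and the limit weighted by a corepresentable functor is evaluation. For (3), the functor $\cA_{X/}\to\cA'_{LX/}$ induced by $L$ has a right adjoint induced by $R$. Restriction along a left adjoint does not change limits, so the two comparison maps agree.
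\end{proof}

\begin{prop}\label{cochains}
A complete stable quasi-category $Q$ has a small codense subcategory if and only if there is an object $A$ for which $\map(-,A)\colon Q^{\op}\to\Mod_{\End(A)}$ is fully faithful.
\end{prop}

\begin{proof}
By transitivity of right Kan extensions, a small full subcategory containing a codense one is codense. Any small subcategory lies in the thick subcategory generated by the product of its objects. So we need only consider the thick subcategory $\cA$ generated by one object $A$. The weights $W_X$ are then left exact. Left exact functors $\cA\to\cS$ are the same as exact functors $\cA\to\Sp$, and evaluation at $A$ identifies these with left $\End(A)$-modules \cite[1.4.2.23, 7.1.2.1]{HA}. Under this equivalence $W_X$ corresponds to $\map(X,A)$.
\end{proof}

\subsection{Partitions and supports}
We identify a partition $P$ of a set $I$ with its set of pieces, so that there is a surjection $I\to P$. We write $P\le P'$ if $P'$ refines $P$, in which case there is a surjection $P'\to P$. For an infinite cardinal $\kappa$, let $\Part_\kappa(I)$ be the directed poset of partitions with at most $\kappa$ pieces. The next lemma is the heart of Isbell's theorem.

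\begin{lem}\label{ulam}
\begin{enumerate}[leftmargin=*]
\item If $\kappa^\lambda=\kappa$, any $\lambda$ elements of $\Part_\kappa(I)$ have an upper bound.
\item If there is no measurable cardinal above $\kappa$, the map $I\to\lim_{P\in\Part_\kappa(I)}P$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the common refinement. For (2), a compatible choice of pieces is the same as a $\kappa^+$-complete ultrafilter on $I$. If it were not principal, its completeness would be a measurable cardinal above $\kappa$.
\end{proof}

A functor is \emph{finitary} if it preserves filtered colimits, and a poset is \emph{$\sigma$-directed} if every countable subset has an upper bound.

\begin{lem}\label{support}
Let $G\colon\set_*\to\set$ be finitary, and let $(Y_d)$ be an inverse system of pointed sets over a $\sigma$-directed poset. Then $G(\lim_d Y_d)\to\lim_d G(Y_d)$ is bijective.
\end{lem}

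\begin{proof}
Injections of pointed sets split, so $G$ preserves them. For a pointed subset $T\subset S$, let $e_T$ be the idempotent of $S$ that collapses $S\setminus T$ to the base point. An element $a\in G(S)$ lies in $G(T)$ if and only if $G(e_T)a=a$. Since $e_Te_{T'}=e_{T\cap T'}$ and $G$ is finitary, there is a least such $T$, and it is finite. Call it $\supp a$. Clearly $\supp G(f)a\subset f(\supp a)$.

A finite subset of $\lim Y_d$ injects into some $Y_d$, which proves injectivity. Given a compatible family $(a_d)$, the cardinality of $\supp a_d$ is non-decreasing in $d$. It is bounded by $\sigma$-directedness, and hence constant on a tail. On this tail the transition maps restrict to bijections between the supports. These assemble to a finite pointed subset $T\subset\lim Y_d$, and $(a_d)$ comes from $G(T)$.
\end{proof}

\section{Convergence of canonical weighted limits}

The aim of this section is to prove Theorems A and B. We first compute derived limits for systems that arise from inverse systems of sets, and then pass from sets to spectra, to stable quasi-categories and to spaces.

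\subsection{Derived limits of systems of sets}
A \emph{tail} of a directed poset $D$ is a subset of the form $\{e\mid e\ge d\}$.

\begin{thm}\label{vanishing}
Let $D$ be a directed poset with a countably complete ultrafilter $\cU$ that contains every tail. Let $G\colon\set_*\to\ab$ be a finitary functor with countable values on finite sets. For every inverse system $Y$ of pointed sets over $D$,
$$\lim G(Y)\cong G(\lim Y)\qquad\text{and}\qquad\lim{}^sG(Y)=0\quad\text{for }s>0.$$
\end{thm}

Note that there is no bound on the size of the sets $Y_d$. We will use the following fact about cosimplicial sets.

\begin{lem}\label{cosimplicial}
Let $Z^\bullet$ be a cosimplicial pointed set, and let $d^0\colon Z^{-1}\to Z^0$ be the equalizer of $Z^0\rightrightarrows Z^1$. For any functor $G\colon\set_*\to\ab$, the complex
$0\to G(Z^{-1})\to G(Z^0)\to G(Z^1)\to\cdots$
is exact.
\end{lem}

\begin{proof}
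Each $d^0$ is injective. For $n\ge0$ define $h\colon Z^n\to Z^{n-1}$ by $h(d^0z)=z$, sending all other elements to the base point. We claim that $hd^{i+1}x=d^ihx$ for $x\in Z^n$ and $0\le i\le n$.

If $x=d^0z$, this is the identity $d^{i+1}d^0=d^0d^i$. Otherwise it is enough to see that $d^{i+1}x$ is not in the image of $d^0$, so suppose that $d^{i+1}x=d^0y$. If $n=0$, applying $s^0$ gives $x=y$, so that $x\in Z^{-1}$. If $n\ge1$, applying $s^j$ with $j=\max(i,1)$ gives $x=d^0s^{j-1}y$. Either way $x$ is in the image of $d^0$, a contradiction.

The claim and the identity $hd^0=\id$ make $G(h)$ a contracting homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
A countable intersection of tails lies in $\cU$, so $D$ is $\sigma$-directed, and the first assertion is Lemma~\ref{support}.

Write $TS:=S^D/\cU$ for the ultrapower of a set $S$. The functor $T$ preserves finite limits and images. As $\cU$ is countably complete, it also fixes countable sets and preserves countable unions. Hence it preserves countable coproducts and generated equivalence relations, and so all countable colimits. Now $G(S)$ is the coend of the sets $S^n\times G(\{1,\dots,n\}_+)$, a countable colimit of finite powers of $S$. We obtain a natural bijection
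$$G(TS)\cong TG(S),\qquad G([f_d])(a)\mapsto[G(f_d)(a)],$$
which commutes with the diagonal maps from $G(S)$. It is additive, since any two elements come from a common finite set.

Let $\beta S$ be the set of countably complete ultrafilters on $S$. This is a submonad of the ultrafilter monad, and it lifts to pointed sets. The map
$$T\beta S\to\beta S,\qquad[u_d]\mapsto\{B\subset S\mid\{d\mid B\in u_d\}\in\cU\},$$
is a natural retraction of the diagonal. Applying $G$, we get a natural homomorphism $r\colon TG(\beta S)\to G(\beta S)$ that retracts the diagonal.

It follows that $\lim^sG(\beta Y')=0$ for $s>0$ and every inverse system $Y'$ of pointed sets. Indeed, these groups are computed by the complex with terms $\prod_{d_0\le\dots\le d_s}G(\beta Y'_{d_0})$. Given an $s$-cocycle $c$, put
$$b(d_0,\dots,d_{s-1}):=r\big[e\mapsto c(d_0,\dots,d_{s-1},e)\big],$$
where the function in brackets is defined on a tail. Applying $r$ to the cocycle identity at $(d_0,\dots,d_s,e)$, as a function of $e$, shows that $(-1)^sc$ is the coboundary of $b$.

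The monad $\beta$ gives an inverse system of cosimplicial pointed sets $\beta^{\bullet+1}Y$. The equalizer of $\beta S\rightrightarrows\beta^2S$ is $S$: if the principal ultrafilter at $u$ is the image of $u$ under the unit $\eta\colon S\to\beta S$, then $\eta^{-1}(u)\in u$, so $u$ is principal. By Lemma~\ref{cosimplicial}, $G(\beta^{\bullet+1}Y)$ is thus a resolution of $G(Y)$, and we have just seen that its terms have no higher derived limits. Using Lemma~\ref{support},
$$\lim{}^sG(Y)\cong H^s\big(\lim G(\beta^{\bullet+1}Y)\big)\cong H^s\big(G(\lim\beta^{\bullet+1}Y)\big).$$
Since $\lim\beta^{\bullet+1}Y$ is again a cosimplicial pointed set, a second application of Lemma~\ref{cosimplicial} shows that this vanishes for $s>0$.
\end{proof}

\subsection{Canonical weighted limits of spectra}

\begin{defn}[\cite{BM}]\label{compactcardinal}
An uncountable cardinal $\delta$ is \emph{$\omega_1$-strongly compact} if every $\delta$-complete filter, on any set, extends to a countably complete ultrafilter.
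\end{defn}

\begin{notn}\label{bounded}
For the rest of this section we assume that $\delta$ is $\omega_1$-strongly compact and that (M) holds. We fix any cardinal $\lambda\ge\delta$ with no measurable cardinal above it, and put $\kappa:=2^\lambda$, so that $\kappa^\lambda=\kappa$.

A spectrum is \emph{bounded} if its homotopy groups have cardinality at most $\kappa$, and \emph{countable} if they are countable. A space is \emph{bounded} if it is equivalent to a Kan complex with at most $\kappa$ simplices. A diagram of spectra is bounded if its values are. In each case the bounded objects are our test objects.
\end{notn}

\begin{rmk}\label{size}
If $A$ is bounded and the homotopy groups of $B$ have cardinality at most $\lambda$, then $\map(B,A)$ is bounded. Indeed, $B$ is a sequential colimit, starting at $0$, whose successive quotients are wedges of at most $\lambda$ spheres. The claim follows from $\kappa^\lambda=\kappa$ and the Milnor sequence.
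\end{rmk}

\begin{prop}\label{sets}
Let $H\colon\cS_*\to\Sp$ be a finitary functor that takes finite pointed sets to countable spectra. Then $H$ converges at $I_+$ for every set $I$.
\end{prop}

\begin{proof}
Let $D=\Part_\kappa(I)$. If $K$ is a Kan complex with at most $\kappa$ simplices, a simplex of $K^I$ is a function from $I$ to a set of cardinality at most $\kappa$. So $K^I$ is the directed union of the subcomplexes $K^P$, for $P\in D$. By Lemma~\ref{formal}(2), we must show that $H(I_+)\to\lim_{P\in D}H(P_+)$ is an equivalence.

By Lemma~\ref{ulam}(1), the tails of $D$ generate a $\delta$-complete filter, which extends to a countably complete ultrafilter. Theorem~\ref{vanishing} and Lemma~\ref{ulam}(2) show that $\lim^s_P\pi_tH(P_+)$ is $\pi_tH(I_+)$ for $s=0$, and vanishes for $s>0$. The Bousfield--Kan spectral sequence of the limit is conditionally convergent and concentrated on one line. It therefore converges strongly \cite[Theorem 7.1]{Boa}, which gives the claim.
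\end{proof}

We prove convergence not only for the identity of $\Sp$, but for all extended powers, as these will be needed for spaces.

\begin{thm}\label{powers}
Let $r\ge1$, and let $\partial$ be a countable spectrum with an action of $\Sigma_r$. The functor
$$G\colon\Sp\to\Sp,\qquad G(Y):=(\partial\wedge Y^{\wedge r})_{h\Sigma_r},$$
converges at every spectrum. In particular, the bounded spectra are codense in $\Sp$.
\end{thm}

\begin{proof}
By \cite[\S4]{CS}, every spectrum $Y$ fits into a cofiber sequence $Y_0\to Y\to Y_1$ in which $Y_0$ and $Y_1$ are retracts of wedges of finite spectra. Let $E$ be the wedge of one finite spectrum from each equivalence class. It is countable, and for a large enough set $I$ both $Y_0$ and $Y_1$ are retracts of $E\wedge I_+$.

For $a+b=r$, consider the functor
$$G_{a,b}\colon\Sp\times\Sp\to\Sp,\qquad(B_0,B_1)\mapsto(\partial\wedge B_0^{\wedge a}\wedge B_1^{\wedge b})_{h(\Sigma_a\times\Sigma_b)}.$$
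The functor $L\colon\cS_*\to\Sp\times\Sp$ given by $K\mapsto(E\wedge K,E\wedge K)$ has right adjoint $(A_0,A_1)\mapsto\Omega^\infty\map(E,A_0\times A_1)$. By Remark~\ref{size}, this is an adjunction of test pairs. The composite $G_{a,b}L$ converges at $I_+$ by Proposition~\ref{sets}. By Lemma~\ref{formal}(3) and (1), $G_{a,b}$ converges at $L(I_+)$, and at its retract $(Y_0,Y_1)$.

Next consider the functors
$$t\colon\Fun(\Delta[1],\Sp)\to\Sp\qquad\text{and}\qquad c\colon\Fun(\Delta[1],\Sp)\to\Sp\times\Sp$$
that send an arrow to its target, and to its source and cofiber, respectively. Their right adjoints send $A$ to $\id_A$, and $(A_0,A_1)$ to the zero map $A_0\to A_1$. So both are part of adjunctions of test pairs, and each $G_{a,b}c$ converges at the arrow $Y_0\to Y$.

Regard an arrow as a two-step filtration of its target. The product filtration on the $r$-th smash power is $\Sigma_r$-equivariant, and gives $Gt$ a finite filtration with quotients the functors $G_{a,b}c$. By Lemma~\ref{formal}(1), the spectrum-valued functors that converge at a given object are closed under fibers and shifts, hence under extensions. Thus $Gt$ converges at $Y_0\to Y$, and $G$ converges at $Y$ by Lemma~\ref{formal}(3). The last assertion is the case where $r=1$ and $\partial$ is the sphere.
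\end{proof}

\subsection{Canonical weighted limits in a stable quasi-category}

\begin{thm}\label{stable}
Every compactly generated stable quasi-category $Q$ has a small codense subcategory.
\end{thm}

\begin{proof}
Choose $\lambda$ in Notation~\ref{bounded} so large that it bounds the homotopy groups of $\map(c,c')$ for all compact objects $c,c'$. Let $\cA$ consist of the objects $A$ such that $\map(c,A)$ is bounded for all compact $c$. Each such $A$ is a colimit of compact objects over a diagram whose size is bounded independently of $A$, so $\cA$ is small.

For $c$ compact, $L_c:=\map(c,-)\colon Q\to\Sp$ preserves colimits, so it has a right adjoint $R_c$. For $c'$ compact we have $\map(c',R_cB)\simeq\map(\map(c,c'),B)$. By Remark~\ref{size}, $(L_c,R_c)$ is therefore an adjunction of test pairs. By Theorem~\ref{powers} and Lemma~\ref{formal}(3), $L_c$ converges at every object. The functors $L_c$ preserve limits and jointly detect equivalences, so $\id_Q$ converges at every object too.
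\end{proof}

\subsection{Canonical weighted limits of spaces}
Let $\cS_*^{sc}\subset\cS_*$ be the full subcategory of simply connected spaces. The inclusion $\iota$ has a right adjoint $\rho$, which takes the universal cover of the base component. Both functors preserve bounded spaces.

\begin{thm}\label{spaces}
The bounded spaces are codense in $\cS_*^{sc}$. Moreover, with respect to all bounded pointed spaces, the identity of $\cS_*$ converges at every simply connected space.
\end{thm}

\begin{proof}
We use the Goodwillie tower $(P_r)$ of the identity of $\cS_*$. We have $P_0\simeq\ast$, and natural fiber sequences
$$P_rX\to P_{r-1}X\to\Omega^\infty\Sigma\big(\partial_r\wedge(\Sigma^\infty X)^{\wedge r}\big)_{h\Sigma_r},$$
where $\partial_r$ is a finite spectrum with a $\Sigma_r$-action \cite{Go3,Joh}. Moreover $X\simeq\lim_rP_rX$ if $X$ is simply connected \cite{Go2,Go3}.

The pair $(\Sigma^\infty\iota,\rho\,\Omega^\infty)$ is an adjunction of test pairs. By Theorem~\ref{powers} and Lemma~\ref{formal}, the third term of the fiber sequence converges at every object, as a functor on $\cS_*^{sc}$. By Lemma~\ref{formal}(1) and induction, so does each $P_r\iota$, and then so do $\iota\simeq\lim_rP_r\iota$ and $\id\simeq\rho\iota$. This proves the first assertion. The second follows from the convergence of $\iota$ by Lemma~\ref{formal}(3).
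\end{proof}

\begin{rmk}\label{acyclic}
The restriction on fundamental groups cannot be dropped, whatever the set theory. There are acyclic simple groups $\pi$ of arbitrarily large cardinality, for instance algebraically closed groups \cite{BDH}. If $\pi$ is larger than all fundamental groups of the spaces in a small subcategory $\cA$, every map from $B\pi$ to such a space is trivial on $\pi_1$. The plus construction of $B\pi$ is contractible, so $W_{B\pi}\simeq W_\ast$, and $\cA$ is not codense.
\end{rmk}

\section{Obstructions to convergence}

We now drop the assumptions of Notation~\ref{bounded}, and prove Theorems C and D. We first extract from a small codense subcategory a statement about limits over partitions. We then compare it with a combinatorial theorem, whose proof is given in the appendix.

\begin{notn}
For a functor $F$ on pointed sets and a set $S$, we write $F[S]:=F(S_+)$. This is functorial for partially defined maps.
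\end{notn}

\subsection{From codensity to partitions}

\begin{prop}\label{extract}
Let $Q$ be a compactly generated quasi-category whose mapping spaces are not all $1$-types, and let $\cA\subset Q$ be small and codense. There are a finitary functor $F\colon\set_*\to\cS_*$ and an infinite cardinal $\kappa$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item The space $F(\ast)$ is contractible, and $\pi_2F(S^0)\ne0$.
\item For every set $I$ and every directed set $D$ of partitions of $I$ that contains $\Part_\kappa(I)$, the map
$$F[I\times\omega_1]\to\lim_{P\in D}F[P\times\omega_1]$$
is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Every mapping space of $Q$ is a limit of mapping spaces with compact source. So there are a compact object $X$ and a map $f\colon X\to Y$ with $\pi_n(\Map(X,Y),f)\neq0$ for some $n\ge2$. If $n>2$, replace $X$ by the tensor $S^{n-2}\otimes X$; we may thus assume that $n=2$.

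For a pointed set $S$ put $X_S:=(S^2\wedge S)\otimes X$, using the tensor with unpointed spaces. The base point makes $X$ a natural retract of $X_S$. Define $F(S)$ as the fiber of
$$\Map(X,X_S)\to\Map(X,X)$$
over the identity, pointed by the inclusion of $X$. Then $F(\ast)$ is contractible, and $F$ is finitary because $X$ is compact. The unit of the tensor gives a pointed map $S^2\to F(S^0)$. A non-zero element of $\pi_2(\Map(X,Y),f)$ corresponds to a map $S^2\otimes X\to Y$, which carries the class of the unit to that element. So the class of the unit is non-zero, proving (1).

Choose an infinite cardinal $\kappa_0$ such that each $\Map(X,A)$, for $A\in\cA$, is equivalent to a Kan complex $K$ with at most $\kappa_0$ simplices. Put $\kappa:=\kappa_0^{\aleph_1}$. The space $\Map(X_S,A)$ is modeled by the simplicial set $K^{S^2\wedge S}$, naturally in $S$. For $S=(I\times\omega_1)_+$, an $m$-simplex is an $I$-indexed family of maps $(\bigvee_{\omega_1}S^2)\times\Delta[m]\to K$ that agree on $\ast\times\Delta[m]$. There are at most $\kappa$ such maps, so the family is constant on the pieces of some $P\in\Part_\kappa(I)$. Hence the weight of $X_{(I\times\omega_1)_+}$ is the colimit over $D$ of the weights of the objects $X_{(P\times\omega_1)_+}$. As $\id_Q$ converges everywhere, Lemma~\ref{formal}(2) gives
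$$X_{(I\times\omega_1)_+}\simeq\lim_{P\in D}X_{(P\times\omega_1)_+}.$$
Applying $\Map(X,-)$ and passing to fibers proves (2).
\end{proof}

\subsection{The necessity of large cardinals}\label{conclusion}
The principle $\square_\mu$ asserts that there are closed unbounded sets $C_\alpha\subset\alpha$ of order type at most $\mu$, for the limit ordinals $\alpha<\mu^+$, such that $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$. The following theorem is proved in the appendix.

\begin{thm}\label{disconnected}
Let $\mu$ be an uncountable strong limit cardinal of cofinality $\omega$ such that $2^\mu=\mu^+$ and $\square_\mu$ holds. Let $D$ be the poset of partitions of $\mu$ with fewer than $\mu$ pieces. Let $\Gamma$ be a finitary functor from pointed sets to pointed simply connected Kan complexes. Assume that $\Gamma(\ast)=\ast$, that $\pi_2\Gamma(S^0)\ne0$, and that $\Gamma(S)$ has at most $\mu$ simplices for $S$ finite. Then
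$$\holim_{P\in D}\Gamma[P\times\omega_1]$$
is not connected.
\end{thm}

\begin{ex}
If $\Gamma[S]$ is the Eilenberg--MacLane complex $K(\mathbb Z[S],2)$, the conclusion is that $\lim^2_{P\in D}\mathbb Z[P\times\omega_1]\neq0$.
\end{ex}

\begin{thm}\label{necessary}
Let $Q$ be a compactly generated quasi-category whose mapping spaces are not all $1$-types, and suppose that $Q$ has a small codense subcategory.
\begin{enumerate}[leftmargin=*]
\item The measurable cardinals form a set.
\item For every sufficiently large strong limit cardinal $\mu$ of cofinality $\omega$, either $2^\mu>\mu^+$ or $\square_\mu$ fails.
\item Every real has a sharp.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ and $\kappa$ be as in Proposition~\ref{extract}, and let $g\in\pi_2F(S^0)$ be non-zero.

(1) Suppose that some $\nu>\kappa$ is measurable. A non-principal $\nu$-complete ultrafilter on $\nu$ selects a piece $u(P)$ of each $P\in\Part_\kappa(\nu)$. The elements $(u(P),0)$ give compatible pointed maps $S^0\to(P\times\omega_1)_+$, and hence a map
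$$F(S^0)\to\lim_PF[P\times\omega_1]\simeq F[\nu\times\omega_1].$$
The image $y$ of $g$ comes from $F[T\times\omega_1]$ for a non-empty finite set $T\subset\nu$. For $P=\{T,\nu\setminus T\}$ we have $u(P)=\nu\setminus T$. Consider the composite $(\nu\times\omega_1)_+\to(P\times\omega_1)_+\to S^0$, where the second map collapses everything except $(u(P),0)$ to the base point. It sends $y$ to $g$ by construction. It also sends $y$ to $0$, because it collapses $T\times\omega_1$. This is a contradiction.

(2) Let $\Gamma$ be the fiber of $F\to\tau_{\le1}F$, that is, the simply connected cover of $F$. We may model it by a strict functor to pointed Kan complexes with $\Gamma(\ast)=\ast$ that preserves filtered colimits. To do so, rectify it on finite pointed sets \cite[4.2.4.4]{HTT}, collapse the contractible retract $\Gamma(\ast)$, apply $\mathrm{Ex}^\infty$, and extend to all pointed sets by filtered colimits.

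Let $\mu$ be a strong limit cardinal of cofinality $\omega$ that is larger than $\kappa$, than the supremum of the measurable cardinals, and than the size of $\Gamma(S)$ for all finite $S$. Let $D$ be as in Theorem~\ref{disconnected}. By that theorem, it is enough to show that $Z:=\holim_{P\in D}\Gamma[P\times\omega_1]$ is connected. By Proposition~\ref{extract}(2), there is a fiber sequence
$$Z\to F[\mu\times\omega_1]\to B:=\lim_{P\in D}\tau_{\le1}F[P\times\omega_1].$$
The poset $D$ is the increasing union of the posets $\Part_{2^\theta}(\mu)$, for $\theta<\mu$ infinite and above all measurable cardinals. These are $\sigma$-directed by Lemma~\ref{ulam}(1). Applying Lemmas~\ref{ulam}(2) and~\ref{support} to each of them, we find that
$$\pi_iF[\mu\times\omega_1]\to\lim_{P\in D}\pi_iF[P\times\omega_1]$$
is bijective for $i=0,1$. For $i=1$ the target is $\pi_1B$, and for $i=0$ the map factors through $\pi_0B$. So $F[\mu\times\omega_1]\to B$ is bijective on $\pi_1$ and injective on $\pi_0$, and its fiber $Z$ is connected.

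(3) Suppose that a real $x$ has no sharp. By Jensen's covering theorem for $L[x]$ (see \cite[Chapter 18]{Jech}), every singular strong limit cardinal $\mu$ satisfies $2^\mu=\mu^+=(\mu^+)^{L[x]}$. A $\square_\mu$-sequence of $L[x]$, which exists by Jensen's work, is then a $\square_\mu$-sequence. This contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem D]
Theorem~\ref{necessary} applies to each of the quasi-categories in question. A non-zero object $X$ of a stable quasi-category has $\pi_2\Map(X,\Sigma^2X)\neq0$, and $\cS_*^{sc}$ is compactly generated by $S^2$, with $\pi_2\Map(S^2,S^4)\neq0$.

Part (1) now follows from Theorems~\ref{stable}, \ref{spaces} and~\ref{necessary}(1). For (2), $L$ has no measurable cardinals and no sharps, and by Martin's theorem the existence of sharps for all reals implies analytic determinacy \cite[Chapter 33]{Jech}.

For (3), the statement fails in $L$. On the other hand, let $\delta$ be strongly compact. If there is no measurable cardinal above $\delta$, then (M) holds. Otherwise let $\nu$ be the least one; then $V_\nu$ is a model of ZFC and (M) in which $\delta$ is strongly compact. In either case we get a model in which the statement holds, by (1).
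\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix: A disconnected homotopy limit over partitions}

In this appendix we prove Theorem~\ref{disconnected}, and we keep its notation and hypotheses. The plan is to filter $D$ by subposets of cardinality $\mu$. The stages of countable cofinality have simply connected homotopy limits, while the stages of cofinality $\omega_1$ carry non-trivial loops. We use these loops to build a point outside the base component.

\begin{notn}
For a subposet $E\subset D$ and a set $J\subset\omega_1$, let
$$Z(E,J):=\holim_{P\in E}\Gamma[P\times J]$$
be the Bousfield--Kan homotopy limit \cite[XI]{BK}, a strict limit weighted by the nerves of slices. A $k$-simplex is a compatible family of maps $\Delta[n]\times\Delta[k]\to\Gamma[P_0\times J]$, one for each chain $P_0\le\dots\le P_n$ in $E$. A \emph{path} is a $1$-simplex.

We write $G:=\pi_2\Gamma$, and fix a non-zero $g\in G(S^0)$. For $s\in S$, let $g_s\in G[S]$ be the image of $g$ under the map $S^0\to S_+$ that picks out $s$.
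\end{notn}

We will use three properties of this construction.
\begin{enumerate}[leftmargin=*,label=(Z\arabic*)]
\item Restriction to a subposet is a Kan fibration, and increasing unions of subposets are sent to limits.
\item It is functorial for partially defined maps in $J$, it preserves inclusions, and $Z(E,\varnothing)=\ast$.
\item If $E$ is directed and has a countable cofinal subset, then $\pi_nZ(E,J)\cong\lim_{P\in E}\pi_n\Gamma[P\times J]$ for all $n$. In particular, $Z(E,J)$ is simply connected.
\end{enumerate}
The first two follow from the construction. For (Z3), restrict to a cofinal sequence \cite[XI.9.2]{BK}. The transition maps have sections, since surjections of sets do, so the $\lim^1$ terms of the Milnor sequence vanish.

\begin{prop}\label{filtration}
The poset $D$ is the union of a continuous increasing sequence $(D_\alpha)_{\alpha<\mu^+}$ of directed subsets of cardinality at most $\mu$, with the following properties.
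\begin{enumerate}[leftmargin=*]
\item If $\alpha$ is zero, a successor, or of cofinality $\omega$, then $D_\alpha$ has a countable cofinal subset.
\item For every $\alpha$, there is an element $x_\alpha\in\lim_{P\in D_\alpha}G[P]$ that does not extend to $D_{\alpha+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an increasing sequence of infinite cardinals $\mu_n$ with supremum $\mu$. As $2^\mu=\mu^+$, we can enumerate $D$ as $(Q_\alpha)_{\alpha<\mu^+}$. An increasing sequence in $D$ \emph{generates} the set of partitions coarser than one of its terms. This set is directed, and it has at most $\mu$ elements because $\mu$ is a strong limit.

Let $D_0$ be generated by the partitions whose pieces are $\mu\setminus\mu_n$ and the singletons of elements of $\mu_n$. It contains $\{\{a\},\mu\setminus\{a\}\}$ for every $a\in\mu$. At limit stages take unions.

Given $D_\alpha$, write it as an increasing union of sets $B_n$, where $B_n$ consists of at most $\mu_n$ partitions with at most $\mu_n$ pieces each. The common refinement $R_n$ of $B_n$ has at most $2^{\mu_n}<\mu$ pieces. So it lies in $D$ and has an infinite piece. Choose distinct points $a_0,b_0,a_1,b_1,\dots$ of $\mu$ such that $a_n$ and $b_n$ lie in the same piece of $R_n$. Let $P^*$ be the partition into the singletons of these points and the rest. Let $D_{\alpha+1}$ be generated by the sequence whose $n$-th term is the common refinement of $R_n$, $P^*$ and $Q_\alpha$. Property (1) is clear.

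For $P\in D_\alpha$, the pieces $[a_n]$ and $[b_n]$ of $P$ that contain $a_n$ and $b_n$ agree for all large $n$. So the finite sums
$$x_\alpha(P):=\sum_n\big(g_{[a_n]}-g_{[b_n]}\big)\in G[P]$$
define a compatible family. Suppose that it extends to a compatible family $y$ on $D_{\alpha+1}$. The element $y(P^*)$ has finite support, which omits $\{a_n\}$ for some $n$. Hence $y(P^*)$ is killed by the map $P^*_+\to S^0$ that collapses everything except $\{a_n\}$. This map factors through $P'_+$, where $P'=\{\{a_n\},\mu\setminus\{a_n\}\}\in D_0$. But $y(P')=x_\alpha(P')=g_{\{a_n\}}-g_{\mu\setminus\{a_n\}}$ is sent to $g\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{loop}
If $\gamma<\mu^+$ has cofinality $\omega_1$, then $\pi_1Z(D_\gamma,\omega_1)$ is non-trivial.
\end{prop}

\begin{proof}
Choose a continuous strictly increasing sequence $(\gamma_i)_{i<\omega_1}$ cofinal in $\gamma$, with $\gamma_i$ a successor unless $i$ is a limit. Each $E_i:=D_{\gamma_i}$ has a countable cofinal subset. Put $Y(E,J):=\Omega Z(E,J)$. By (Z3), each $Y(E_i,J)$ is connected, and
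$$\pi_1Y(E_i,\{i\})\cong\lim_{P\in E_i}G[P].$$
The element $x_{\gamma_i}$ of this group is not in the image of $\pi_1Y(E_{i+1},\{i\})$. We must show that $Y(D_\gamma,\omega_1)$ is not connected.

We construct compatible vertices $y_i\in Y(E_i,i)$, where $i$ stands for the set of its predecessors. Start with $y_0=\ast$, and use (Z1) at limit stages. Given $y_i$, choose a path from $\ast$ to $y_i$ in $Y(E_i,i)$, and a loop in $Y(E_i,\{i\})$ that represents $x_{\gamma_i}$. Their concatenation is a path from $\ast$ to $y_i$ in $Y(E_i,i+1)$. Lift it to a path in $Y(E_{i+1},i+1)$ that starts at $\ast$, and let $y_{i+1}$ be the endpoint.

Let $e_i$ denote the maps induced by the partial map from $\omega_1$ to $\{i\}$ that is defined only at $i$. By (Z2), $e_i$ collapses $Y(E_i,i)$ to the base point. Applying $e_i$ to the lifted path therefore gives a path $w_i$ from $\ast$ to $e_i(y_{i+1})$ in $Y(E_{i+1},\{i\})$, whose restriction to $E_i$ is a loop representing $x_{\gamma_i}$.

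The $y_i$ assemble to a vertex $y$ of $Y(D_\gamma,\omega_1)$. Suppose that $t$ is a path from $\ast$ to $y$. For $P\in D_\gamma$, its component $t_P$ is a path in $\Omega\Gamma[P\times\omega_1]$. Since $\Gamma$ is finitary, $t_P$ lies in $\Omega\Gamma[P\times j(P)]$ for some $j(P)<\omega_1$. Choose a countable cofinal subset $E'_k$ of each $E_k$. By closing off, there is a limit ordinal $i<\omega_1$ such that $j(P)<i$ for all $P\in\bigcup_{k<i}E'_k$. This union is cofinal in $E_i$.

The restriction of $e_i(t)$ to $E_i$ is a loop, and its component at each $P$ in this cofinal set is constant. By (Z3), the loop is null-homotopic. On the other hand, the restriction of $e_i(t)$ to $E_{i+1}$ is a path from $\ast$ to $e_i(y_{i+1})$. Composing $w_i$ with the inverse of this path gives a loop in $Y(E_{i+1},\{i\})$ that restricts to $x_{\gamma_i}$, a contradiction.
\end{proof}

So far we have not used the square principle. Its role is to keep the point that we construct in the base component at every stage below $\mu^+$.

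\begin{proof}[Proof of Theorem~\ref{disconnected}]
Write $Z_\alpha:=Z(D_\alpha,\omega_1)$. By (Z3) and Proposition~\ref{filtration}(1), $Z_\alpha$ is simply connected unless $\alpha$ has uncountable cofinality.

Let $(C_\alpha)$ be a $\square_\mu$-sequence. There are at most $\mu$ possible order types, so for some $\tau$ the set $S$ of ordinals $\alpha<\mu^+$ of cofinality $\omega_1$ with $C_\alpha$ of order type $\tau$ is stationary. Whenever $C_\alpha$ has order type larger than $\tau$, remove its first $\tau+1$ elements. The resulting sequence still satisfies $C_\beta=C_\alpha\cap\beta$ for each limit point $\beta<\alpha$ of $C_\alpha$, and now no such $\beta$ lies in $S$. Below, ``limit point of $C_\alpha$'' always means one smaller than $\alpha$.

By Shelah's theorem \cite{She}, $2^\mu=\mu^+$ implies $\diamondsuit(S)$ for every stationary $S\subset\mu^+$ whose elements have cofinality different from that of $\mu$. We use it to guess paths. Let $\Lambda_\alpha$ be the set of pairs consisting of a chain $P_0\le\dots\le P_n$ in $D_\alpha$ and a map $\Delta[n]\times\Delta[1]\to\Gamma[P_0\times\omega_1]$. A path in $Z_\alpha$ is a subset of $\Lambda_\alpha$. The sets $\Lambda_\alpha$ have cardinality at most $\mu$, and form a continuous increasing sequence whose union has cardinality $\mu^+$. A bijection of the union with $\mu^+$ identifies $\Lambda_\alpha$ with $\alpha$ on a closed unbounded set. So $\diamondsuit(S)$ provides subsets $q_\alpha\subset\Lambda_\alpha$, for $\alpha\in S$, such that every path in $Z(D,\omega_1)$ restricts to $q_\alpha$ for some $\alpha\in S$.

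We construct compatible vertices $z_\alpha\in Z_\alpha$, and for each limit ordinal $\alpha$ a path $p_\alpha$ from $\ast$ to $z_\alpha$, such that:
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item if $\beta$ is a limit point of $C_\alpha$, then $p_\alpha$ restricts to $p_\beta$;
\item if $\alpha\notin S$ is a limit ordinal, then $p_\alpha$ lifts to a path from $\ast$ to $z_{\alpha+1}$;
\item if $\alpha\in S$ and $q_\alpha$ is a path from $\ast$ to $z_\alpha$, then $q_\alpha$ does not lift to a path from $\ast$ to $z_{\alpha+1}$.
\end{enumerate}

Put $z_0=\ast$. If $\alpha$ is zero or a successor, then $Z_\alpha$ is connected, so the fibration $Z_{\alpha+1}\to Z_\alpha$ is surjective. Let $z_{\alpha+1}$ be any lift of $z_\alpha$.

Now let $\alpha$ be a limit ordinal. The vertex $z_\alpha$ is determined by (Z1), and we define $p_\alpha$ as follows.
\begin{itemize}[leftmargin=*]
\item If the limit points of $C_\alpha$ are unbounded in $\alpha$, the paths $p_\beta$ at these points are compatible, by (a) and the coherence of the sequence. They assemble to $p_\alpha$.
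\item Otherwise $\alpha$ has cofinality $\omega$, so there is a path $p'$ from $\ast$ to $z_\alpha$. If $C_\alpha$ has no limit points, put $p_\alpha=p'$. If it does, let $\beta$ be the largest. Since $\beta\notin S$, (b) gives a lift of $p_\beta$ to a path from $\ast$ to $z_{\beta+1}$. As $Z_{\beta+1}$ is simply connected, this lift is homotopic to the restriction of $p'$ relative to the endpoints. Lifting the homotopy along $Z_\alpha\to Z_{\beta+1}$, we obtain a path $p_\alpha$ from $\ast$ to $z_\alpha$ that restricts to $p_\beta$. Every smaller limit point of $C_\alpha$ is a limit point of $C_\beta$, so (a) holds.
\end{itemize}

It remains to define $z_{\alpha+1}$ for $\alpha$ a limit ordinal. If $\alpha\in S$ and $q_\alpha$ is a path from $\ast$ to $z_\alpha$, use Proposition~\ref{loop} to choose a path $p$ with the same endpoints that is not homotopic to $q_\alpha$. In all other cases put $p=p_\alpha$. Lift $p$ to a path in $Z_{\alpha+1}$ that starts at $\ast$, and let $z_{\alpha+1}$ be its endpoint. Then (b) holds. So does (c): a lift of $q_\alpha$ would be homotopic to the lift of $p$, since $Z_{\alpha+1}$ is simply connected, and then $q_\alpha$ would be homotopic to $p$.

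The $z_\alpha$ assemble to a vertex $z$ of $Z(D,\omega_1)$. A path from $\ast$ to $z$ would restrict to $q_\alpha$ for some $\alpha\in S$, and its restriction to $D_{\alpha+1}$ would contradict (c). Hence $z$ is not in the base component.
\end{proof}

\end{document}
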